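\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\PK}{\mathbb{P}^1(K)}
\newcommand{\PKBerk}{\mathcal{P}^1(K)}
\newcommand{\ints}{\mathcal{O}_K}
\newcommand{\Dbar}{\overline{D}}
\newcommand{\DBerk}{\mathcal{D}}
\newcommand{\DbarBerk}{\overline{\mathcal{D}}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\Nram}{N_{\mathrm{ram}}}
\DeclareMathOperator{\charact}{char}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\PGL}{PGL}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{mthm}{Main Theorem}
\newtheorem*{thmblank}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{remarks}{Remarks}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

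\title[Counting non-archimedean islands]{Counting islands of non-archimedean meromorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We strengthen Benedetto's non-archimedean Four Islands Theorem to an inequality that counts islands over any number of disks, with prescribed multiplicities. His hypothesis on all preimages of a Berkovich point is replaced by an explicit error term, which answers a question he posed. For simple islands and odd residue characteristic, the inequality is sharp. We also prove his conjecture that the constant in the theorem is optimal in positive characteristic, and we lower that constant in mixed characteristic with odd residue characteristic.
\end{abstract}

\maketitle

Ahlfors' theory of covering surfaces \cite{Ah} describes how a complex meromorphic function covers a finite collection of domains. An island of degree $d$ over a domain $U$ is a simply connected domain that is mapped properly and $d$-to-one onto $U$. The Five Islands Theorem is the case $q=5$, $m_i=2$ of the following result.

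\begin{thmblank}
{\rm (Ahlfors' Disk Theorem)}
Let $U_1,\ldots,U_q$ be Jordan domains with disjoint closures, and let $m_1,\ldots,m_q$ be positive integers with $\sum(1-1/m_i)>2$. Then every nonconstant meromorphic function on $\mathbb{C}$ has, for some $i$, an island of degree less than $m_i$ over $U_i$.
\end{thmblank}

Behind this statement is an inequality that bounds the number of islands from below in terms of the mean number of sheets. See \cite{Hay}, Chapter~5, and \cite{Berg} for a different approach.

We work in the non-archimedean setting, with the following notation.
\begin{tabbing}
\hspace{0.5in} \= $\ints$, $k$ \hspace{0.2in} \= \kill
\> $K$ \> an algebraically closed field, complete with respect to a \\
\> \> nontrivial non-archimedean absolute value $|\cdot|$ \\
\> $\ints$, $k$ \> its ring of integers and its residue field \\
\> $p$ \> the characteristic of $k$
\end{tabbing}
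Benedetto proved a two islands theorem for holomorphic functions over $K$ in \cite{Ben03}, and then the theorem below in \cite{Ben08}. It involves the Berkovich projective line $\PKBerk$, the spherical radius $r(\nu)$ and the distortion $\delta(\nu)\in[0,1]$ of $f$, all of which are recalled in Section~\ref{sect:berk}.

\begin{thmblank}
{\rm (\cite{Ben08}, Theorem~5.2)}
Let $U_1,\ldots,U_4\subseteq\PK$ be disjoint open disks of Ahlfors radius $s$, and suppose that no component of $\PKBerk\setminus\{\nu_1\}$ meets more than two of them. Put $\mu=0$ if $p=0$, put $\mu=s^{1/2}$ if $p=2$, and otherwise put
$$\mu=\min\bigl\{s^{(p-1)/(2p)},\ |p|^{-E_p}s^{1/2}\bigr\},
\qquad E_p=\sum_{j\geq1}\frac{1}{p^j-1}.$$
Let $f$ be meromorphic on $D(0,1)$, and suppose that {\rm(a)} $f^{\#}(0)>1/r(\nu_1)$, and {\rm(b)} $\delta(\nu)\geq\mu$ at every preimage $\nu$ of $\nu_1$. Then $f$ maps some open disk one-to-one onto some $U_i$.
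\end{thmblank}

(Our references to \cite{Ben08} are to its arXiv version.) That paper leaves three matters open. First, the theorem produces a single island, and the covering theory to which it should belong is not developed. Second, (b) concerns every preimage of $\nu_1$. Benedetto shows that one preimage is not enough, however many disks are used, and asks for an intermediate condition. Third, the sharpness of $\mu$ is only conjectured when $\charact K>0$, and when $\charact K=0$ and $p$ is odd, his examples reach $1/(p-1)$ rather than $E_p$. We know of no later work on these questions. The two theorems are surveyed in \cite{Che}, and the recent Nevanlinna theory on Berkovich curves in \cite{CP} concerns preimages of points rather than of disks.

Call a preimage $\nu$ of $\nu_1$ {\em good} if $\delta(\nu)\geq\mu$, and {\em bad} otherwise. A bad point is {\em blocking} if it is joined to a good point by a path whose interior is mapped into a component of $\PKBerk\setminus\{\nu_1\}$ containing one of the $U_i$. Here is our main result in the case of simple islands.

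\begin{mthm}
Let $U_1,\ldots,U_q\subseteq\PK$ be disjoint open disks, with $q\geq4$, and suppose that no component of $\PKBerk\setminus\{\nu_1\}$ meets more than two of them. There is an explicit $\mu\in(0,1]$, depending only on $K$ and the disks, with the following property.

Let $f$ be a nonconstant meromorphic function on $D(0,1)$. Let $I$ be the number of open disks that $f$ maps one-to-one onto some $U_i$, let $B$ be the number of blocking points, and let $S$ be the number of good points with $\delta(\nu)>r(\nu)$, counted with multiplicity. If $S>0$, then
$$I+B\geq(q-4)S+1.$$
\end{mthm}

Hypotheses (a) and (b) imply $S>0$ and $B=0$, so Benedetto's theorem is a special case. In general an island exists as soon as $S>0$ and $B\leq(q-4)S$, which answers his question. Thus four disks suffice if no bad point is blocking, and five suffice if $B\leq S$. For odd $p$, equality occurs for every $q$, with $S$ arbitrarily large and with every division of the total between $I$ and $B$. The full statement, Theorem~\ref{thm:main}, allows multiplicities and contains an analogue of the Disk Theorem.

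For $q=4$ and $p>0$, our $\mu$ is never larger than Benedetto's. It is optimal when $\charact K>0$, which proves his conjecture. When $\charact K=0$ and $p$ is odd, it is strictly smaller than his for all $s<|p|^{2p/(p-1)}$. In that case we also show that the best constant $E_p^*$ that can replace $E_p$ satisfies
$$\frac1{p-1}+\frac1{p^2-1}\leq E_p^*<E_p .$$
So neither the theorem nor the examples of \cite{Ben08} give the true value. We do not determine $E_p^*$, and our proof of the strict inequality is not effective.

Sections~\ref{sect:merom} and~\ref{sect:berk} contain background. Section~\ref{sect:funcs} introduces a function $G$ on the Berkovich disk, generalizing one from \cite{Ben08}. In Section~\ref{sect:thm} we prove the main theorem by counting the branches that leave the set $\{G\geq\mu\}$. The constant $E_p$ is lowered in Section~\ref{sect:Ep}, and Section~\ref{sect:ex} gives the examples.

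\section{Holomorphic and meromorphic functions}
\label{sect:merom}

We write $D(x,r)$ and $\Dbar(x,r)$ for open and closed disks in $K$. An open disk in $\PK$ is an image of some $D(x,r)$ under $\PGL(2,K)$. Zeros are always counted with multiplicity.

Let $g=\sum c_l(z-x)^l$ be a nonzero power series converging on $D(x,R)$, and put $\|g\|_r=\max|c_l|r^l$ for $r<R$. We use two standard consequences of the Newton polygon; see \cite{Ben19}, Chapter~3. First, $\log\|g\|_r$ is piecewise linear in $\log r$. Its right derivative is the number of zeros of $g$ in $\Dbar(x,r)$, and its left derivative is the number in $D(x,r)$. Second, if $g(x)=0$, then $g$ maps $D(x,r)$ onto $D(0,\|g\|_r)$, taking every value equally often, and similarly for closed disks.

A meromorphic function $f$ on $D(0,1)$ is a quotient of two convergent power series. On any smaller closed disk we can write $f=g/h$, where $g$ and $h$ have no common zero. We assume throughout that $f'$ is not identically zero, since otherwise there are no good points. For a set $X$, let $N_a(X)$ be the number of roots of $f=a$ in $X$, and let $\Nram(X)$ be the number of zeros of $W=g'h-gh'$ in $X$.

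\begin{defin}
Let $V\subseteq\PK$ be an open disk. An {\em island of degree $d$} over $V$ is an open disk $U$ in the domain of $f$ such that $f(U)=V$ and $N_a(U)=d$ for all $a\in V$. It is {\em simple} if $d=1$.
\end{defin}

If $U$ is a simple island over a disk in $K$ of radius $\tau$, and $y\in U$, then $U$ has radius $\tau/|f'(y)|$. Hence
\begin{equation}
\label{eq:simple}
\tau\leq|f'(y)|\,|y-y'|\qquad\text{for every }y'\in K\setminus U.
\end{equation}

\section{The Berkovich disk and projective line}
\label{sect:berk}

We follow the notation of \cite{Ben08}, Section~3; see \cite{BR,Ben19} for proofs. The space $\PKBerk$ is a tree. The disk $\Dbar(x,r)$ corresponds to a point $\nu(x,r)$, of type~II or~III, whose seminorm is the Gauss norm above. We put $\nu(x,0)=x$. Points of type~IV play no role. The path metric $\dist$, for which $\dist(\nu(x,r),\nu(x,r'))=|\log(r/r')|$, is invariant under $\PGL(2,K)$. The spherical radius is $r(\nu)=\exp(-\dist(\nu,\nu(0,1)))$, which is the ordinary radius for points of the unit disk. The closed Berkovich disk $\DbarBerk(x,r)$ is the disjoint union of the point $\nu(x,r)$ and the distinct open Berkovich disks $\DBerk(y,r)$ with $y\in\Dbar(x,r)$.

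The left and right {\em slopes} of a positive function $\Phi$ at $\nu(x,r)$ are the one-sided derivatives of $\log\Phi(\nu(x,r))$ with respect to $\log r$. If $\sigma$ is a function of disks, we say that $\Phi$ {\em has slope $\sigma$} if these are always $\sigma(\DBerk(x,r))$ and $\sigma(\DbarBerk(x,r))$, respectively. {\em Outward slopes} at $\nu$ are derivatives of $\log\Phi$ along the branches leaving $\nu$. For holomorphic $g\neq0$, the outward slopes of $\|g\|$ at a point of type~II or~III add up to zero.

The function $f$ induces a continuous, type-preserving map $f_*:\DBerk(0,1)\to\PKBerk$. The relation $f_*(\nu)=\nu(b,t)$ means that $\|f-w\|_\nu=\max\{|b-w|,t\}$ for all $w\in K$. For such a $\nu$ with $t>0$, the multiplicity, or local degree, $\deg_\nu f\geq1$ is the sum of the positive outward slopes of $\|f-b\|$ at $\nu$. The {\em distortion} and the spherical derivative are
$$\delta(\nu)=\frac{r(\nu)\|f'\|_\nu}{t},\qquad
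f^{\#}(\nu)=\frac{\|f'\|_\nu}{\max\{1,\|f\|_\nu^2\}}.$$
In the notation of \cite{Ben08}, $\delta(\nu)=L(f,\nu)/r(f_*(\nu))$. By Lemma~4.2 there, it is unchanged if $f$ is followed by an element of $\PGL(2,K)$. It is essentially the different function of \cite{CTT}. Expanding $f-b$ in a Laurent series on a thin annulus adjacent to $\nu$ gives
\begin{equation}
\label{eq:delta}
|n|\leq\delta(\nu)\leq1\qquad\text{for every slope $n$ of $\|f-b\|$ at $\nu$,}
\end{equation}
where $|n|$ is the absolute value in $K$. In particular, $\delta\equiv1$ if $p=0$.

Fix $\nu_1=\nu(b_1,\rho)$ with $\rho>0$. By a {\em preimage} we mean a point $\nu$ with $f_*(\nu)=\nu_1$. Each closed disk of radius less than $1$ contains only finitely many of them (\cite{Ben08}, Lemma~3.5). Let $A(X)$ be the sum of $\deg_\nu f$ over the preimages in $X$. The next lemma is a form of the usual pullback formula for the Laplacian.

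\begin{lemma}
\label{lem:M}
The function $M(\nu)=\max\{\|g-b_1h\|_\nu,\ \rho\|h\|_\nu\}$ has slope $A$.
\end{lemma}

{\bf Proof.}
Translate so that $b_1=0$. On a closed disk, $M$ is constant on each branch leaving the finite tree spanned by the boundary point and the zeros of $gh$. It is also constant near each type~I point, because $g$ and $h$ have no common zero. So it suffices to show that the outward slopes of $M=\|h\|\max\{\rho,\|f\|\}$ at a point $\nu$ of type~II or~III add up to $A(\{\nu\})$.

If $\|f\|_\nu\neq\rho$, the sum is zero. If $\|f\|_\nu=\rho$ but $f_*(\nu)\neq\nu_1$, then $f_*(\nu)\in\DBerk(w,\rho)$ for some $w$ with $|w|=\rho$. Then $\|f\|$ is constant near $\nu$, and the sum is again zero. If $f_*(\nu)=\nu_1$, the sum is that of the positive outward slopes of $\|f\|$, which is $\deg_\nu f$.
\qed

\section{Functions on Berkovich spaces}
\label{sect:funcs}

Fix pairwise disjoint open disks $U_1,\ldots,U_q\subseteq\PK$, points $a_i\in U_i\cap K$, and rational numbers $m_i>1$. Put $\beta_i=1-1/m_i$, and let $\ell$ be a common denominator of the $\beta_i$. We assume that
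\begin{equation}
\label{eq:weights}
\chi:=\sum_{i=1}^q\beta_i-2\geq0,\qquad\text{and}\qquad
\sum_{U_i\cap V\neq\emptyset}\beta_i\leq1
\end{equation}
for every component $V$ of $\PKBerk\setminus\{\nu_1\}$. These conditions force $q\geq3$, and they force $\nu_1$ to be of type~II or~III.

Let $\lambda_i(\xi)$ be the length of the common part of the paths from $\nu_1$ to $\xi$ and from $\nu_1$ to $a_i$. For $\nu$ of type~II or~III and $\xi=f_*(\nu)$, define
\begin{equation}
\label{eq:G}
G(\nu)=\delta(\nu)\exp\Bigl(-\dist(\xi,\nu_1)+\sum_i\beta_i\lambda_i(\xi)\Bigr).
\end{equation}
By \eqref{eq:weights}, the exponent does not increase as $\xi$ moves away from $\nu_1$. Thus $G\leq\delta\leq1$, and $G=\delta$ at every preimage. For $q=4$ and $m_i=2$, the square of $G$ is the function called $G$ in \cite{Ben08}. We also define
$$\kappa=\sum_i\beta_iN_{a_i}-\Nram-\chi A.$$
This is a signed measure with values in $\ell^{-1}\mathbb{Z}$, and it has finite support in each closed disk of radius less than $1$. Neither $G$ nor $\kappa$ depends on the coordinate on the target.

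\begin{lemma}
\label{lem:slope}
The function $G$ has slope $1-\kappa$, and $G(\nu(x,r))\to0$ as $r\to0$. If $f_*(\nu(x,r'))$ lies in a component of $\PKBerk\setminus\{\nu_1\}$ meeting no $U_i$ for all $r'<r$ close to $r$, then $\kappa(\DBerk(x,r))$ is an integer.
\end{lemma}

{\bf Proof.}
Translate so that $b_1=0$. Write $\xi=\nu(b,t)$, and put $X=\max\{\rho,|b|,t\}=M(\nu)/\|h\|_\nu$. Reading off distances in the tree gives
$$e^{-\dist(\xi,\nu_1)}=\frac{\rho t}{X^2},\qquad
e^{-\lambda_i(\xi)}=\frac{\rho\max\{|b-a_i|,t\}}{X\max\{\rho,|a_i|\}}.$$
Therefore, with positive constants $C_i$,
\begin{equation}
\label{eq:factors}
\delta(\nu)e^{-\dist(\xi,\nu_1)}=\frac{\rho\,r(\nu)\|W\|_\nu}{M(\nu)^2},\qquad
e^{-\lambda_i(\xi)}=C_i\frac{\|g-a_ih\|_\nu}{M(\nu)}.
\end{equation}
By Lemma~\ref{lem:M}, these have slopes $1+\Nram-2A$ and $N_{a_i}-A$. Hence $G$ has slope $1-\kappa$. Where all the $\lambda_i$ vanish, this slope is an integer.

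Finally, if $x$ is a root of $f=a_i$ of multiplicity $n$, then $\kappa(\{x\})\leq\beta_in-(n-1)<1$. At every other type~I point, $\kappa(\{x\})\leq0$. So the slope of $G$ at $\nu(x,r)$ is a positive constant for small $r$, and $G\to0$.
\qed

The next lemma is the argument of \cite{Ben08}, Lemma~4.4.

\begin{lemma}
\label{lem:center}
Let $\sigma$ be a finitely supported signed measure on $D(x,R)$ with positive total mass. Then there is a point $y\in D(x,R)$ with $\sigma(\Dbar(y,r))>0$ for all $0\leq r<R$.
\end{lemma}

{\bf Proof.}
Otherwise each point of the support lies in a closed subdisk, possibly of radius zero, of nonpositive mass. The maximal ones among these finitely many disks are disjoint and cover the support, so the total mass is not positive.
\qed

The following lemma shows how hypothesis (a) enters.

\begin{lemma}
\label{lem:deep}
If $f^{\#}(0)>1/r(\nu_1)$, then some preimage $\nu$ satisfies $\delta(\nu)>r(\nu)$.
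\end{lemma}

{\bf Proof.}
Put $\Phi(\nu)=\delta(\nu)e^{-\dist(f_*(\nu),\nu_1)}/r(\nu)$. Then $\Phi(\nu)\leq1/r(\nu)$, and $\Phi$ has slope $\Nram-2A$ by \eqref{eq:factors}. With $\nu(0,1)$ in place of $\nu_1$, the same expression is $f^{\#}(\nu)$, so the triangle inequality gives $\Phi\geq r(\nu_1)f^{\#}$. Hence $\Phi(\nu(0,r))>1$ for some small $r$. Choose $R\in(r,1)$ with $1/R<\Phi(\nu(0,r))$.

Consider the finite tree spanned by $\nu(0,r)$, $\nu(0,R)$ and the preimages in $\DbarBerk(0,R)$. Among its points at which $\Phi$ is largest, choose $\nu=\nu(x,u)$ with $u$ maximal. Then $u<R$ and the right slope at $\nu$ is negative, so $\Nram<2A$ on $\DbarBerk(x,u)$. On each open subdisk of radius $u$ we have $\Nram\geq2A$. This is trivial if the subdisk contains no preimage, and follows from the maximality of $\Phi(\nu)$ otherwise. So $\nu$ is itself a preimage, and $\delta(\nu)/r(\nu)=\Phi(\nu)>1$.
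\qed

\section{The Islands Theorem}
\label{sect:thm}

We keep the notation of Section~\ref{sect:funcs}.

\begin{defin}
\label{def:radius}
The {\em relative radius} of $U_i$ is $s_i=e^{-d_i}$, where $d_i$ is the distance from the boundary point of $U_i$ to the tree spanned by the points $a_j$, $j\neq i$.
\end{defin}

For $q=4$, the number $s=\max s_i$ is the Ahlfors radius of \cite{Ben08}. Given $i$, choose $j$ so that $\nu_1$ separates $a_i$ from $a_j$, and choose a coordinate with $a_i=0$ and $a_j=\infty$. Then
\begin{equation}
\label{eq:coords}
\nu_1=\nu(0,\rho),\qquad U_i=D(0,s_i\alpha),\qquad \alpha:=\min_{j'\neq i}|a_{j'}|\leq\rho.
\end{equation}
The last inequality holds because the points other than $a_i$ have total weight greater than $1$, and so cannot all lie in the component of $\infty$. In particular, each $U_i$ lies in a single component of $\PKBerk\setminus\{\nu_1\}$.

For $m>1$ and $0<u<1$, let $\theta_m(u)\in[m,2m]$ be the supremum of $m$ and of the numbers $n/\lfloor n/m\rfloor$, where $n\geq m$ is an integer with $|n|\leq u$. Define an increasing bijection $\Psi_m$ of $(0,1]$ by
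$$\Psi_m(\mu)=\exp\Bigl(-\int_\mu^1\theta_m(u)\,\frac{du}{u}\Bigr).$$

\begin{thm}
\label{thm:main}
{\rm (Non-archimedean Islands Inequality)} \\
Let $U_i$, $m_i$, $\ell$, $\chi$ and $\nu_1$ be as in Section~\ref{sect:funcs}, satisfying \eqref{eq:weights}. Let $0<\mu\leq1$ satisfy $s_i\leq\Psi_{m_i}(\mu)$ for all $i$. For a nonconstant meromorphic function $f$ on $D(0,1)$, let
\begin{itemize}
\item $I$ be the total number of islands of degree less than $m_i$ over $U_i$, for $i=1,\ldots,q$;
\item $B$ be the number of blocking points;
\item $S$ be the sum of $\deg_\nu f$ over the good points with $\delta(\nu)>r(\nu)$.
\end{itemize}
If $S>0$, then
$$(\ell-1)(I+B)\geq\ell\chi S+1.$$
\end{thm}

Any of $I$, $B$, $S$ may be infinite, and $\chi S$ means $0$ if $\chi=0$.

\begin{remarks}
\hspace{1pt}
\begin{enumerate}
\item Taking $m_i=\ell=2$ and $\mu=\Psi_2^{-1}(\max s_i)$ gives the Main Theorem. We have $\Psi_2(\mu)=\mu^2$ if $p=0$ or $p=2$, and $\Psi_2(\mu)=\mu^{2p/(p-1)}$ if $\charact K=p\geq3$. If $\charact K=0$, $p\geq3$ and $|p|^j\leq u<|p|^{j-1}$, then $\theta_2(u)=2+2/(p^j-1)$. So for $|p|^j\leq\mu\leq|p|^{j-1}$,
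$$\Psi_2(\mu)=\mu^2\Bigl(\frac{\mu}{|p|^{j-1}}\Bigr)^{2/(p^j-1)}\prod_{l=1}^{j-1}|p|^{2/(p^l-1)}.$$
This always exceeds $|p|^{2E_p}\mu^2$. It is at least $\mu^{2p/(p-1)}$, and strictly larger once $\mu<|p|$. This proves the comparison with \cite{Ben08} made in the introduction. If $p=0$, every preimage is good, whatever $\mu$ is.

\item For integers $m_i$ we obtain an analogue of the Disk Theorem. In contrast with the complex case, $\sum(1-1/m_i)=2$ is allowed. So three disks suffice for the triples $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$.

\item For $q\geq4$, take $m_i=m=q/(q-2)$. The islands counted are then simple, and \eqref{eq:weights} says that no component meets more than $q/2$ of the disks. Some branch point of the tree spanned by the $a_i$ always has this property. If $\charact K=0<p$, then $\theta_m(u)=m+O(p^{-j})$ for $u<|p|^{j-1}$. So we may take $\mu$ of order $(\max s_i)^{1-2/q}$, and additional disks improve the exponent $1/2$.

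\item Suppose $f$ is holomorphic. Then the path between two preimages passes through a point mapped to the component of $\infty$. If that component contains no $U_i$, then $B=0$, however many bad points there are.
\end{enumerate}
\end{remarks}

The proof rests on two lemmas. The first refines \cite{Ben08}, Lemma~5.3. The idea of playing the distortion against the divisibility of the degree by $p$ is Benedetto's \cite{Ben03}.

\begin{lemma}
\label{lem:local}
In the setting of Theorem~\ref{thm:main}, let $\DBerk(x,R)$, with $R<1$, be a disk containing no preimage. Suppose that $\kappa(\DBerk(x,R))>0$ and $G(\nu(x,R))\geq\mu$. Then, for some $i$, the disk $D(x,R)$ contains an island of degree less than $m_i$ over $U_i$.
\end{lemma}

{\bf Proof.}
By Lemma~\ref{lem:center}, there is a point $y\in D(x,R)$ with $\kappa(\DbarBerk(y,r))>0$ for all $0\leq r<R$. Taking $r=0$ shows that $f(y)=a_i$ for some $i$. Use the coordinate \eqref{eq:coords}, and write $m=m_i$. The image of $\DBerk(y,R)$ is connected and omits $\nu_1$, so $f$ is holomorphic on $D(y,R)$, with values in $D(0,\rho)$. Put
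$$t(r)=\|f\|_{\nu(y,r)},\qquad\delta(r)=\delta(\nu(y,r)),\qquad
n=N_0(\Dbar(y,r)),\qquad c=\Nram(\Dbar(y,r)).$$
Then $t$ has right slope $n$, and $\delta$ has right slope $-\sigma$, where $\sigma=n-1-c$. Let $w$ be the total weight of the points $a_j$ in $f(\Dbar(y,r))$, so that $w\leq1$. Each of these values is taken $n$ times, and hence
\begin{equation}
\label{eq:wn}
wn-c=\kappa(\DbarBerk(y,r))>0 .
\end{equation}
Thus $\sigma\geq0$, and $\delta$ is nonincreasing.

Let $R_0\leq R$ be the largest radius with $t(R_0)\leq\alpha$. Put $\delta_0=\delta(R_0)$ and $t_0=t(R_0)/\alpha$. We claim that
\begin{equation}
\label{eq:start}
\delta_0\,t_0^{1/m}\geq\mu.
\end{equation}
If $R_0<R$, then $t_0=1$ and $\delta_0\geq\delta(R)\geq G(\nu(y,R))\geq\mu$. Suppose $R_0=R$. The exponent in \eqref{eq:G} is nonpositive at $\nu(0,\alpha)$, and it decreases at the rate $1-\beta_i=1/m$ from there to $\nu(0,t_0\alpha)$. So $\mu\leq G(\nu(y,R))\leq\delta_0t_0^{1/m}$, and the claim follows.

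For $r<R_0$ we have $w=\beta_i$. Then \eqref{eq:wn} reads $n-c>n/m$, so that $\sigma\geq\lfloor n/m\rfloor$. For small $r$ we have $c\geq n-1$, and therefore $n<m$. Let $R_1$ be the supremum of the radii $r<R_0$ at which $n<m$. On $(R_1,R_0)$ we have $n\geq m$ and $\sigma\geq1$, so $\delta$ is strictly decreasing and less than $1$. As $|n|\leq\delta(r)$ by \eqref{eq:delta}, we get $n\leq\theta_m(\delta(r))\,\sigma$. Substituting $u=\delta(r)$ gives
$$\log\frac{t(R_0)}{t(R_1)}=\int_{R_1}^{R_0}n\,\frac{dr}{r}\leq\int_{\delta_0}^1\theta_m(u)\,\frac{du}{u}.$$
By \eqref{eq:start} and the inequality $\theta_m\geq m$, we also have
$$\log\frac{\alpha}{t(R_0)}\leq m\log\frac{\delta_0}{\mu}\leq\int_\mu^{\delta_0}\theta_m(u)\,\frac{du}{u}.$$
Adding these yields $t(R_1)\geq\alpha\Psi_m(\mu)\geq\alpha s_i$. So $f$ maps $D(y,R_1)$, with degree less than $m$, onto a disk containing $U_i$. The open disk about $y$ of the radius at which $t=\alpha s_i$ is the required island.
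\qed

For a Berkovich disk $X$, let $J(X)$ be the number of blocking points in $X$ plus the number of islands in $X$ of the kind counted by $I$. Let $A^+(X)$ be the sum of $\deg_\nu f$ over the good points in $X$. Put $\gamma=1-1/\ell$. Call a closed disk $\DbarBerk(x,R)$ with $R<1$ {\em anchored} if it contains a good point $\nu_0$ such that $G\geq\mu$ on the path from $\nu_0$ to $\nu(x,R)$.

\begin{lemma}
\label{lem:count}
Every anchored disk $X$ satisfies
\begin{equation}
\label{eq:count}
\gamma J(X)\geq\kappa(X)+\chi A^+(X).
\end{equation}
\end{lemma}

{\bf Proof.}
We use induction on the number of good points in $X=\DbarBerk(x,R)$. Let $Y$ be the set of points $\nu\in X$ of type~II or~III such that $G\geq\mu$ on the whole path from $\nu$ to $\nu(x,R)$. It is a subtree containing $\nu_0$. Every preimage in $Y$ is good, so the measure $\kappa+\chi A^+$ vanishes on $Y$.

Let $\nu(y,r_0)\in X\setminus Y$, with $r_0\geq0$, be one of the finitely many points at which this measure has nonzero mass. Since $G$ is continuous and tends to $0$ at $y$, there is a least radius $r$ with $\nu(y,r)\in Y$, and $r>r_0$. Call $\calE=\DBerk(y,r)$ an {\em exit}. It is disjoint from $Y$, but its boundary point lies in $Y$, so distinct exits are disjoint. It therefore suffices to prove \eqref{eq:count} with each exit $\calE$ in place of $X$.

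We have $G(\nu(y,r))\geq\mu$, while $G(\nu(y,r'))<\mu$ for some $r'<r$ arbitrarily close to $r$. So the left slope of $G$ is positive there, and Lemma~\ref{lem:slope} gives $\kappa(\calE)<1$. That is,
\begin{equation}
\label{eq:exit}
\kappa(\calE)\leq\gamma.
\end{equation}

Suppose first that $\calE$ contains a good point. For each good point $\nu(y',r')\in\calE$, let $r''\geq r'$ be maximal such that $G\geq\mu$ on the path from $\nu(y',r')$ to $\nu(y',r'')$. Then $r''<r$, because the point is not in $Y$. The disk $\DbarBerk(y',r'')\subseteq\calE$ is anchored. It has $\kappa>1$, because the right slope of $G$ at its boundary is negative. The maximal disks obtained in this way are disjoint and contain all the good points of $\calE$. None contains $\nu_0$, so the inductive hypothesis applies to each. Summing over them and using \eqref{eq:exit}, we get
$$\gamma J(\calE)>1+\chi A^+(\calE)>\kappa(\calE)+\chi A^+(\calE).$$

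Now suppose that $\calE$ contains no good point. If $\kappa(\calE)\leq0$, there is nothing to prove. So assume $\kappa(\calE)>0$; by \eqref{eq:exit}, it suffices to show that $J(\calE)\geq1$. If $\calE$ contains no preimage, this is Lemma~\ref{lem:local}. Otherwise, choose a preimage $\nu\in\calE$ of maximal radius. It is bad. The path from $\nu$ to $\nu_0$ rises to $\nu(y,r)$ and then stays in $Y$. Hence the first preimage $\nu'$ after $\nu$ on this path lies in $Y$ and is good. The open path from $\nu$ to $\nu'$ is mapped into one component $V$ of $\PKBerk\setminus\{\nu_1\}$, and it contains $\nu(y,r')$ for all $r'<r$ close to $r$. Since $\kappa(\calE)$ is not an integer, Lemma~\ref{lem:slope} shows that $V$ contains some $U_i$. Thus $\nu$ is blocking.
\qed

{\bf Proof of Theorem~\ref{thm:main}.}
Let $\nu=\nu(x,r_0)$ be a good point with $\delta(\nu)>r_0$. If $\kappa(\DbarBerk(x,r))\leq0$ for all $r\in[r_0,1)$, then Lemma~\ref{lem:slope} gives $G(\nu(x,r))\geq\delta(\nu)r/r_0$. This exceeds $1$ for $r$ near $1$, which is impossible. So there is a least $R\in[r_0,1)$ with $\kappa(\DbarBerk(x,R))>0$. As $G$ increases between $r_0$ and $R$, the disk $\DbarBerk(x,R)$ is anchored.

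Apply this construction to each point of a finite nonempty set $\Sigma$ of good points with $\delta(\nu)>r(\nu)$. The maximal resulting disks are disjoint, they cover $\Sigma$, and each has $\kappa\geq1/\ell$. Summing \eqref{eq:count} over them gives
$$\gamma(I+B)\geq\frac1\ell+\chi\sum_{\nu\in\Sigma}\deg_\nu f.$$
Multiply by $\ell$ and take the supremum over $\Sigma$.
\qed

\begin{cor}
\label{cor:four}
In the setting of Theorem~\ref{thm:main}, suppose that $f^{\#}(0)>1/r(\nu_1)$ and that every preimage is good. Then $I\geq1$. If all $m_i=2$, there are at least $q-3$ simple islands.
\end{cor}

{\bf Proof.}
We have $B=0$, and $S\geq1$ by Lemma~\ref{lem:deep}.
\qed

\begin{cor}
\label{cor:plane}
Let $U_i$, $m_i$, $\nu_1$ and $\mu$ be as in Theorem~\ref{thm:main}, and let $f$ be nonconstant and meromorphic on $K$. Define $I$ and $B$ as before, and let $S$ be the sum of $\deg_\nu f$ over all good points. If $S>0$, then $(\ell-1)(I+B)\geq\ell(\chi S+1)$. In particular, $I+B\geq(q-4)S+2$ if all $m_i=2$.
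\end{cor}

{\bf Proof.}
After rescaling, Lemma~\ref{lem:count} applies to disks of any radius. Let $\nu(x,r_0)$ be good. Since $G$ is bounded, its slope cannot be at least $1/\ell$ for all $r\geq r_0$. So there is a least $R\geq r_0$ with $\kappa(\DbarBerk(x,R))\geq1$, and this disk is anchored. Now sum as before.
\qed

\section{The constant $E_p$}
\label{sect:Ep}

In this section $\charact K=0$ and $p$ is odd. The ratio $\Psi_2(\mu)/\mu^2$ tends to $|p|^{2E_p}$ as $\mu\to0$. We show that this limit can be improved. The obstruction to equality comes from the Cartier operator, whose relevance to wild covers of Berkovich curves is known; see for instance \cite{BT}.

\begin{thm}
\label{thm:Ep}
For every odd prime $p$ there is a constant $E_p'<E_p$, depending only on $p$, such that Theorem~\ref{thm:main} and its corollaries remain true when $\Psi_2(\mu)$ is replaced by $\max\{\Psi_2(\mu),\,|p|^{2E_p'}\mu^2\}$.
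\end{thm}

Let $f$ be holomorphic on an open disk $D$ of radius $R$, and suppose that $f$ and $f'$ have finitely many zeros there. Put $\iota=N_0-2\Nram$, and assume $\iota(D)\geq1$. Call $y\in D$ a {\em center} if $\iota(\Dbar(y,r))\geq1$ for all $0\leq r<R$. Centers exist by Lemma~\ref{lem:center}, and they are simple zeros of $f$. Let $\tau(f)$ be the largest $\tau$ such that $D$ contains a simple island over $D(0,\tau)$.

Given a center $y$, define $t$, $\delta$, $n$ and $\sigma$ as in the proof of Lemma~\ref{lem:local}, extending $t$ and $\delta$ continuously to $r=R$. Put $\iota=\iota(\Dbar(y,r))$ and $F(r)=\delta(r)^2t(r)$, and define $v$ by $\delta(r)=|p|^v$. The values $F(R)$ and $v_0=v(R)$ do not depend on $y$. Let $R_1$ be the supremum of the radii at which $n=1$, so that $\delta(R_1)=1$. On $(R_1,R)$ we have $\sigma=(n+\iota-2)/2>0$, and $F$ has slope $2-\iota$. Therefore
\begin{equation}
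\label{eq:loss}
\tau(f)\geq t(R_1)=F(R_1)=|p|^{2\Lambda(y)}F(R),\qquad
\Lambda(y)=\int_0^{v_0}\frac{2-\iota}{n+\iota-2}\,dv .
\end{equation}
By \eqref{eq:delta}, $p^{\lceil v\rceil}$ divides $n$. So the integrand equals $\omega(v):=1/(p^{\lceil v\rceil}-1)$ if $(n,\iota)=(p^{\lceil v\rceil},1)$, and it is at most $\omega(v)/2$ otherwise. Put $\Omega(v)=\int_0^v\omega$, so that $\Omega(\infty)=E_p$. For the rest of this section, let $j=(p+1)/2$.

\begin{lemma}
\label{lem:cartier}
If $v_0=j+\frac12$, then $\tau(f)>|p|^{2\Omega(v_0)}F(R)$.
\end{lemma}

{\bf Proof.}
Suppose not. By \eqref{eq:loss}, for every center we then have $(n,\iota)=(p^{\lceil v\rceil},1)$ for all but finitely many $v\in(0,v_0)$. Fix a center. The radius at which $v=j$ lies in $|K^\times|$, since that group is divisible. After affine changes of coordinates, we may assume that the center is $0$, that this radius is $1$, and that $\|f\|_1=1$. Then $\|f'\|_1=|p|^j$.

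It follows that only exponents divisible by $p^j$ occur in the reduction $\bar f\in k[z]$, whose degree is $p^{j+1}$. So $\bar f=g^{p^j}$ with $\deg g=p$. Let $P\in k[z]$ be the reduction of $f'/p^j$; it has degree $(p^{j+1}-1)/2$. Define the Cartier operator by
$$\calC\Bigl(\sum b_lz^l\Bigr)=\sum b_{pl+p-1}^{1/p}\,z^l .$$
It kills derivatives, and $\calC(H^pQ)=H\calC(Q)$ for polynomials $H$ and $Q$. If $f=\sum c_lz^l$, then the coefficient of $z^{lp^j-1}$ in $P$ is $l\,\bar c_{lp^j}$. Hence $\calC^jP=g'$.

The residue disk over $a\in k$ has $\iota=p^j\ord_ag-2\ord_aP$. If this is positive, then by Lemma~\ref{lem:center} the residue disk contains a center of $D$, and so it has $(n,\iota)=(p^j,1)$. Thus $2\ord_aP\geq p^j\ord_ag-1$ for all $a$. Also $\ord_0g=1$, so $g'\neq0$. Write $g=g_1g_2^2$, with $g_1$ squarefree of degree $2e+1\leq p$. Then
$$P=Q\,g_1^{(p^j-1)/2}g_2^{p^j}$$
for a polynomial $Q$, and comparing degrees gives $\deg Q=e$.

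The map $T(H)=\calC(Hg_1^{(p-1)/2})$ is $p^{-1}$-linear, and it preserves the space of polynomials of degree at most $e$. We have $g'=\calC^jP=g_2\,T^jQ$. Therefore
$$T^jQ=g_1'g_2+2g_1g_2'\neq0,\qquad
T^{j+1}Q=\calC\bigl((2g_1^{(p+1)/2}g_2)'\bigr)=0 .$$
It follows that $Q,TQ,\ldots,T^jQ$ are linearly independent. Then $j+1\leq e+1\leq(p+1)/2=j$, a contradiction.
\qed

{\bf Proof of Theorem~\ref{thm:Ep}.}
It suffices to find $E_p'<E_p$ such that $\tau(f)\geq|p|^{2E_p'}F(R)$ for all $K$, $D$ and $f$ as above. Indeed, in the proof of Lemma~\ref{lem:local} with $m=2$, the disk $D(y,R_0)$ has $\iota=2\kappa\geq1$, and $F(R_0)\geq\alpha\mu^2$ by \eqref{eq:start}. The bound on the $s_i$ is used nowhere outside that lemma.

Suppose there is no such constant. Then there are functions $f_i$ over fields $K_i$, normalized by $|p|=1/p$, such that $\tau(f_i)\leq|p|^{2(E_p-1/i)}F_i(R)$. Choose a center for each. By \eqref{eq:loss}, it has $\Lambda\geq E_p-1/i$. Put $d=p^{j+1}$. For large $i$ we have $v_0>j+1$, and the set of $v\in(j,j+1)$ with $(n,\iota)\neq(d,1)$ has measure less than $1/4$. The numbers of zeros of $f_i$ and of $f_i'$ are monotone in the radius, so $(n,\iota)=(d,1)$ for $j+\frac14\leq v\leq j+\frac34$.

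Normalize so that the center is $0$, the value $v=j+\frac12$ is taken at $r=1$, and $\|f_i\|_1=1$. With $\rho_0=p^{1/(2d-2)}$, we then have
\begin{equation}
\label{eq:norms}
\|f_i\|_r=r^d,\qquad\|f_i'\|_r=|p|^{j+1/2}r^{(d-1)/2}\qquad\text{for }\rho_0^{-1}<r<\rho_0 .
\end{equation}
So $F_i(1)=|p|^{2j+1}$. The part of the integral in \eqref{eq:loss} beyond $j+\frac12$ is at most $E_p-\Omega(j+\frac12)$, and this bounds $F_i(R)/F_i(1)$. We obtain
\begin{equation}
\label{eq:limsup}
\limsup_{i\to\infty}\tau(f_i)\leq\tau_0:=|p|^{2j+1+2\Omega(j+1/2)}.
\end{equation}

Fix a nonprincipal ultrafilter on the indices. Let $K^*$ be the ring of bounded sequences $(x_i)$, $x_i\in K_i$, modulo those whose absolute values tend to $0$ along the ultrafilter. This metric ultraproduct is a complete, algebraically closed non-archimedean field with $|p|=1/p$. The coefficient of $z^l$ in $f_i$ has absolute value at most $\rho_0^{d-l}$, so these coefficients define a power series $f^*$ over $K^*$. The same bound shows that Gauss norms of radius less than $\rho_0$ pass to the limit, so $f^*$ satisfies \eqref{eq:norms}. Thus $f^*$, on $D(0,1)$, has $\iota=1$, $v_0=j+\frac12$ and $F(1)=|p|^{2j+1}$.

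By Lemma~\ref{lem:cartier}, $\tau(f^*)>\tau_0$. Shrinking an island slightly, we find a point $y\in D(0,1)$ and a radius $r<1$ such that $f^*=\sum b_l(z-y)^l$ satisfies
$$|b_1|r>\tau_0,\qquad|b_l|r^l<|b_1|r\quad\text{for all }l\neq1.$$
Represent $y$ by a sequence $(y_i)$ with $|y_i|\leq1$. The Taylor coefficients of $f_i$ at $y_i$ represent the $b_l$. They have absolute value at most $1$, so only the finitely many $l$ with $r^l\geq\tau_0$ matter in the inequalities above. Hence, for a set of indices in the ultrafilter, $f_i$ maps $D(y_i,r)$ one-to-one onto a disk about $0$, and the radius of that disk tends to $|b_1|r>\tau_0$. This contradicts \eqref{eq:limsup}.
\qed

\section{Examples}
\label{sect:ex}

In all the examples, $m_i=2$ and $\nu_1=\nu(0,1)$. We use disks $D(0,R)$ as domains. After rescaling to the unit disk, the condition in the definition of $S$ becomes $\delta(\nu(x,r))>r/R$, and hypothesis (a) can be arranged whenever $Rf^{\#}(x)>1$ for some $x$. For $q=4$ we use the disks
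\begin{equation}
\label{eq:disks}
D(1,s),\qquad D(-1,s),\qquad\PK\setminus\Dbar(0,|a|/s),\qquad D(a,|a|s),
\end{equation}
where $|a|$ is large. Each has relative radius $s$.

The first example shows that the Main Theorem is sharp when $B=0$.

\begin{example}
\label{ex:sharp}
Let $p$ be odd, and fix $0<s\leq1$ and $\eps\in K$ with $0<|\eps|<1$. Choose a power $n>1$ of $p$ with $|n|<\min\{|\eps|,s\}$, and choose $a$ with $|a|^{-1/n}<s$. Add to \eqref{eq:disks} disks $D(a_i,s)$, for $5\leq i\leq q$, with the $a_i\in\ints$ in distinct residue classes other than those of $\pm1$. Put
$$H(t)=\Bigl(\frac{1+t}{1-t}\Bigr)^n\,\frac{1+\eps t}{1-\eps t},\qquad
f(t^2)=\frac12\Bigl(H(t)+\frac1{H(t)}\Bigr).$$
Since $H(-t)=1/H(t)$, this defines a rational function $f$ of $z=t^2$. We restrict it to $D(0,R)$, where $R=|\eps|^{-2}$. Its derivative is
$$f'(z)=\frac{H-1/H}{2t}\Bigl(\frac n{1-z}+\frac\eps{1-\eps^2z}\Bigr).$$
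On this domain the second factor of $H$ takes values in $D(1,1)$. So the reduction of $f(z)$ in $\mathbb{P}^1(k)$ is $(1+\bar z^n)/(1-\bar z^n)$. Hence the only preimage is $\nu(0,1)$. It has local degree $n$ and distortion $|\eps|>1/R$. Hypothesis (a) can be arranged as well, since $f^{\#}(x)=|\eps|$ at a generic unit $x$.

We now count simple islands. Since $f\mp1=(H\mp1)^2/(2H)$, the only simple root of $f=\pm1$ is $z=0$. The only pole is $z=1$, of order $n$. A root $y$ of $f=a$ has $|y-1|=|a|^{-1/n}$, so
$$|f'(y)|\,|y-1|\leq|a|\max\{|n|,|y-1|\}<|a|s.$$
By \eqref{eq:simple}, there is no simple island over $D(a,|a|s)$. For $i\geq5$ and $1<r<R$ we have $\|f-a_i\|_{\nu(0,r)}=1$, so $f-a_i$ has as many zeros as poles, namely $n$. Altogether, $I\leq(q-4)n+1$.

Given $\mu<1$ and $s\leq\Psi_2(\mu)$, choose $|\eps|\geq\mu$. Then $S=n$ and $B=0$, and equality holds in the Main Theorem.
\end{example}

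Next we trade islands for blocking points, by inserting wild poles as in \cite{Ben08}, Example~6.2.

\begin{example}
\label{ex:trade}
Start from the case of equality in Example~\ref{ex:sharp}. After applying an element of $\PGL(2,\ints)$ to the target, we may assume that all the $U_i$ lie in $\Dbar(0,1)$. Choose any $b$ of the $(q-4)n+1$ simple islands, and choose a point $x_l$ in each. Let $\eta>0$ be less than $\mu$ and less than the radius of every $U_i$. Choose $r_0$ so that each $\Dbar(x_l,r_0)$ lies in its island and $|f-f(x_l)|<\eta$ on it. Choose a power $N$ of $p$ with $|N|<\eta$, and $\lambda\in K^\times$ with $(|\lambda|/r_0)^N<\eta$. Put
$$\hat f(z)=f(z)+\sum_{l=1}^b\Bigl(\frac\lambda{z-x_l}\Bigr)^N .$$
Outside the disks $\DBerk(x_l,r_0)$ we have $\|\hat f-f\|<\eta$. So the only preimage there is still $\nu(0,1)$, with the same degree and distortion. On $D(x_l,r_0)$, the function $\hat f$ differs from $f(x_l)+(\lambda/(z-x_l))^N$ by a holomorphic function bounded by $\eta$. So the only preimage there is $\nu(x_l,|\lambda|)$, and it is bad. Thus $S=n$ and $B\leq b$.

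If $y\in D(x_l,r_0)$ and $|\hat f(y)|\leq1$, then $|\hat f'(y)|\,|y-x_l|\leq\eta$. By \eqref{eq:simple}, $y$ lies in no simple island. Every simple island of $\hat f$ therefore avoids the disks $D(x_l,r_0)$, and so it is a simple island of $f$ other than the chosen ones. Hence $I\leq(q-4)n+1-b$. The Main Theorem now forces
$$B=b,\qquad I=(q-4)n+1-b .$$
In particular, the sufficient condition $B\leq(q-4)S$ cannot be relaxed. With four disks, one blocking point can destroy every simple island, even when $S$ is arbitrarily large.
\end{example}

The last two examples concern the constant $\mu$, with $q=4$.

\begin{example}
\label{ex:charp}
Let $\charact K=p\geq3$, and take $n=p$ in Example~\ref{ex:sharp}. Then
$$f(z)-1=\frac{2z\,(z^{(p-1)/2}+\eps)^2}{(1-z)^p(1-\eps^2z)}.$$
A simple island must contain $0$ and omit the other roots of $f=1$. By \eqref{eq:simple}, it can exist only if $s\leq|\eps|^2\,|\eps|^{2/(p-1)}=\Psi_2(|\eps|)$.

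If $\charact K=2$, take $f(z)=z^2+\eps z$ with $0<|\eps|<1$, on a disk of radius $R>1/|\eps|$. Replace $D(-1,s)$ by $D(0,s)$ in \eqref{eq:disks}, and take $|a|>R^2$. The only preimage is $\nu(0,1)$, with distortion $|\eps|$. Since $f'=\eps$ and $f(z+\eps)=f(z)$, a simple island can exist only if $s\leq|\eps|^2=\Psi_2(|\eps|)$.

In both cases $|\eps|$ ranges over a dense subset of $(0,1)$. So, for every $s$, the Four Islands Theorem becomes false if $\Psi_2^{-1}(s)$ is replaced by any smaller constant. This is the sharpness conjectured in \cite{Ben08}, Section~6.
\end{example}

\begin{example}
\label{ex:mixed}
Let $\charact K=0$, and let $p$ be odd. Put $e=(p-1)/2$, $d=p^2$ and $c=(d-1)/2=e(p+1)$, and choose $\pi\in K$ with $\pi^c=p$. For $x_1,\ldots,x_{p-1}\in\ints$, define
$$P(w)=w^{2e}\prod_{l=1}^{p-1}(w-x_l)^e,\qquad
H(z)=\pi^cP\Bigl(\frac{z-1}\pi\Bigr),\qquad
f(z)=p^2\int_0^zH(t)H(-t)\,dt .$$
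Then $f$ is odd and monic of degree $d$, with $f\equiv z^d\pmod p$ and $\|f'\|_{\nu(0,1)}=|p|^2$. So $\nu(0,1)$ is the only preimage, and its distortion is $|p|^2$.

Put $\varphi(w)=\pi^{-d}(f(1+\pi w)-f(1))$. Then $\varphi$ is monic and $\varphi'(w)=p\,P(w)H(-1-\pi w)$, where $H(-1-\pi w)\equiv(-2)^c\equiv1\pmod\pi$. Hence the coefficients of $\varphi$ are polynomials in the $x_l$ over $\mathbb{Z}_p[\pi]$, and
$$\varphi(w)\equiv w^d+\sum_{i=1}^{p-1}\frac{P_{ip-1}}{i}\,w^{ip}\pmod\pi,$$
where $P_i$ denotes the coefficient of $w^i$ in $P$.

We claim that the $x_l$ can be chosen so that they reduce to the roots of $w^{p-1}+1$ and satisfy $\varphi(x_l)=0$ for all $l$. Modulo $\pi$, the $l$-th equation is $x_l^d$ plus terms of total degree $c+1<d$. So the reduced system has finitely many solutions. The roots of $w^{p-1}+1$ form one of them. Indeed, for that choice $\bar P=w^{p-1}(w^{p-1}+1)^e$, whose only exponent congruent to $-1$ modulo $p$ is $p-1$, and so
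$$\bar\varphi=(w^p+w)^p.$$
Let $\mathcal R\subseteq\ints$ be the ring of integers of the field generated over $\mathbb{Q}_p$ by $\pi$ and the roots $\zeta_l$ of $w^{p-1}+1$. Substitute $x_l=\zeta_l+T_l$. The quotient of $\mathcal R[[T_1,\ldots,T_{p-1}]]$ by the $p-1$ equations has dimension at least one, by Krull's height theorem. It is finite over $\mathcal R$, because it is complete and is finite modulo $\pi$. It therefore admits a local $\mathcal R$-homomorphism to $\ints$, which proves the claim.

With this choice, each of $D(0,1)$ and the $D(x_l,1)$ contains $p$ zeros of $\varphi$, and there are no others. The zero at $0$ has multiplicity $2e+1=p$. On $D(x_l,1)$ we have $|\varphi'(w)|=|p|\,|w-x_l|^e$. The Taylor coefficients $b_i\in\ints$ of $\varphi$ at $x_l$ vanish for $i\leq e$, and they satisfy $|b_{e+1}|=|p|$, $|b_i|\leq|p|$ for $i<p$, and $|b_p|=1$. So $x_l$ is a multiple zero, and every other zero $y$ in $D(x_l,1)$ has $|y-x_l|^e=|p|$. Thus $|\varphi'(y)|\,|y-x_l|=|p|^{2p/(p-1)}$. By \eqref{eq:simple} and the oddness of $f$, there is no simple island of $f$ over $D(\pm f(1),s)$ when
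$$s>|\pi|^d\,|p|^{2p/(p-1)}=|p|^{2p^2/(p^2-1)+2p/(p-1)}=\Psi_2(|p|^2).$$

Finally, let $n=p^i$ with $i\geq0$, and let $\mathrm{Ch}_n$ be the Chebyshev polynomial with $\mathrm{Ch}_n(\cos x)=\cos nx$. It is congruent to $z^n$ modulo $p$, and $\|\mathrm{Ch}_n'\|_{\nu(0,1)}=|n|$. The only simple roots of $\mathrm{Ch}_n=\pm1$ are $\pm1$, where the derivative is $n^2$. So $\mathrm{Ch}_n(f/f(1))$ has distortion $\mu=|p|^{i+2}$ at its only preimage. It has no simple island over $D(\pm1,s)$ when
$$s>|n|^2\,\Psi_2(|p|^2)=\mu^2\,|p|^{2/(p-1)+2/(p^2-1)}.$$
Restrict it to a disk of radius $R>1/\mu$, and take $|a|$ so large that the last two disks in \eqref{eq:disks} miss its image. Then (a) can be arranged, every preimage is good, and there is no simple island.
\end{example}

The case $i=0$ shows that $\Psi_2$ is optimal at $\mu=|p|^2$. Let $E_p^*$ be the infimum of the constants $E$ for which the Four Islands Theorem holds with $\mu=|p|^{-E}s^{1/2}$, for all sufficiently small $s$ and all $K$ of characteristic $0$ and residue characteristic $p$. Letting $i\to\infty$ and using Theorem~\ref{thm:Ep}, we obtain
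$$\frac1{p-1}+\frac1{p^2-1}\leq E_p^*\leq E_p'<E_p .$$
The two ends differ by $O(p^{-3})$. The exact value of $E_p^*$ remains open.

\end{document}
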